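\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\DeclareRobustCommand{\TT}{\ensuremath{\mathsf{T}^2}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\Hca}{\mathcal{H}}
\newcommand{\Xca}{\mathcal{X}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Einstein metrics from a fixed point problem]
{Einstein metrics on $\sharp_m(S^2\times S^2)$ from a fixed point problem on the disk}
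\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\sharp_m(S^2\times S^2)$ carries a $\TT$-invariant
Einstein metric of positive scalar curvature for every $m\geq1$, a theorem of
Ozuch, Li--Sun, Broder--Lafuente and Chu--Stern. The metric comes from a fixed
point of a compact map on continuous functions on the unit disk. We deform two
coefficients of the reduced Einstein equations until the solution is explicit,
and control the deformation by the maximum principle. No conical metrics, gluing
or blow-up analysis are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent An \emph{Einstein metric} is a Riemannian metric $\g$ whose Ricci
tensor equals $\lambda\g$ for a real number $\lambda$; the standard reference is
\cite{Besse}. Until recently, every closed simply connected $4$-manifold known to
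carry such a metric with $\lambda>0$ had $b_2\leq9$. The list consisted of the
round sphere, the K\"ahler--Einstein del Pezzo surfaces \cite{Tian}, and the
conformally K\"ahler examples of Page \cite{Page} and Chen--LeBrun--Weber
\cite{CLW}. In October 2026, Ozuch \cite{Ozuch}, Li--Sun \cite{LiSun},
Broder--Lafuente \cite{BL} and Chu--Stern \cite{ChuStern} showed that $b_2$ can
be arbitrarily large. We give a short proof of the existence theorem common to
these four papers, which is the main theorem of \cite{BL}.

\begin{maintheorem}\label{thm:main}
Let $m\geq1$ be an integer. Then $\sharp_m(S^2\times S^2)$ carries an Einstein
metric with $\lambda>0$ which is invariant under an effective $\TT$-action.
\end{maintheorem}

As in \cite{Ozuch,BL,ChuStern}, we look for a metric
$\hat\g+\rho e^{u}\dd\vartheta_1^2+\rho e^{-u}\dd\vartheta_2^2$ over a disk, with
the dihedral symmetry of a polygon with $2m+2$ sides. The idea is to leave the
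polygon alone and to deform the equations. First we multiply $u$ by $\sqrt\tau$,
where $\tau$ decreases from $1$ to $0$. The metrics remain Einstein over the open
disk, but become singular over its boundary, and at $\tau=0$ the sides of the
polygon are no longer visible. Then we switch off a second coefficient. This
leaves the equation $-\Delta\rho=4$, where the Leray--Schauder degree is computed
by hand.

What makes the deformation useful is that it preserves the inequality $K\leq0$
for the Gauss curvature of $\hat\g$. When $\tau<1$ the inequality is automatically
strict near the boundary, so an interior strong maximum principle suffices
(Proposition~\ref{prop:strict}). In turn, $K\leq0$ gives the bound
$0<-\Delta\rho\leq4e^8\max\rho$ (Proposition~\ref{prop:bound}). This is the only
nonlinear estimate in the proof. Everything else follows from it by linear
elliptic theory, without a separate analysis at the corners of the polygon.

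Section~\ref{sec:metrics} describes the manifold and the equations, and
Section~\ref{sec:strategy} the deformation. In Section~\ref{sec:map} we construct
the compact map and show that its fixed points at the end of the deformation are
smooth Einstein metrics. Section~\ref{sec:compactness} contains the two maximum
principle arguments, and Section~\ref{sec:proof} computes the degree and
concludes.

\subsection{Related work of Broder--Lafuente, Chu--Stern, Li--Sun and Ozuch}
Ozuch and Broder--Lafuente start from $S^2\times S^2$ and vary a cone angle along
a principal orbit, by a continuity method and a degree argument respectively.
Both need Fredholm theory on conical spaces and an analysis of Ricci-flat
bubbles. Li--Sun glue in conical gravitational instantons and use a virtual count
of solutions. Chu--Stern find a weak solution by a min-max argument for the total
scalar curvature, and then face a substantial regularity problem along the edges
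and at the corners. The argument below avoids each of these steps. It also yields
less. We do not obtain the non-spin examples of \cite{Ozuch,LiSun}, nor the
uniqueness theorems and the inequality between signature and Euler characteristic
of \cite{LiSun,BL}.

Several ingredients come from earlier work. Besides the Ansatz, we take from
\cite{Ozuch} and \cite[\S6.3]{BL} the idea of solving three scalar equations and
recovering the rest of the Einstein equation from the Bianchi identity. Degree
arguments appear in \cite{LiSun,BL}. Those papers also prove the general bound
$K\leq\lambda/3$, which we do not use. Differential identities for the gradient
of $\rho$ along its own flow play a role in \cite{ChuStern}, and the quantity
$E+\rho$ in Proposition~\ref{prop:bound} is a $P$-function in the sense of
\cite{Sperb}. Removing a degenerate weight by adding a dimension is classical
\cite{Weinstein}; see also \cite[\S6.4]{BL}. For $\lambda=0$, rescaling $u$ is how
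one passes from the Schwarzschild metric to the Zipoy--Voorhees metrics
\cite{Voorhees}, and our second coefficient changes the potential in
two-dimensional dilaton gravity \cite{GKV}. To our knowledge, the use of this
deformation to construct closed Einstein manifolds is new.

\subsection{AI declaration}
This article, including its proofs, was produced by an AI model. No step relies
on numerical or symbolic computation by software.

\section{\texorpdfstring{Diagonal $\TT$-invariant metrics}{Diagonal T2-invariant metrics}}
\label{sec:metrics}

For $m=1$, the product of two round spheres of equal radius proves
Theorem~\ref{thm:main}. From now on we fix $d:=m+1\geq3$.

\subsection{The manifold and its symmetries}\label{sec:manifold}
Let $\D\subset\mathbb C$ be the open unit disk, $\D^*:=\D\setminus\{0\}$, and
\[
 r:=1-|z|^2,\qquad \zeta:=z^d.
\]
The $2d$ points where $\zeta=\pm i$ are the \emph{vertices}. They cut
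$\partial\D$ into $2d$ open \emph{edges}, on which
$\varepsilon:=\operatorname{sign}\Re\zeta$ is alternately $1$ and $-1$. Let
$\vartheta_1,\vartheta_2\in\mathbb R/2\pi\mathbb Z$ be coordinates on $\TT$. We
form $M$ from $\Dbar\times\TT$ by collapsing the $\vartheta_1$-circles over the
closed edges with $\varepsilon=-1$, and the $\vartheta_2$-circles over those with
$\varepsilon=1$.

Near a point of $\partial\D$ with $\zeta\neq i$, define $w=w_1+iw_2$, with
$w_1,w_2\geq0$, by
\begin{equation}\label{eq:chart}
 w^2=\frac{\zeta+i}{1+i\zeta}=\frac{2\Re\zeta+i(1-|\zeta|^2)}{|1+i\zeta|^2},
\end{equation}
and use $(w_1e^{i\vartheta_1},w_2e^{i\vartheta_2})\in\mathbb C^2$ as a chart on
$M$. At the remaining vertices, compose these charts with $z\mapsto\bar z$. This
replaces $w$ by $w/|w|^2$, so the charts are compatible, and $M$ is a smooth
closed manifold with an effective $\TT$-action.

By Orlik--Raymond \cite[\S4]{OR}, a closed orientable $\TT$-manifold of dimension
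four whose orbit space is a polygon, with free action over the interior, is
determined up to equivariant diffeomorphism by the isotropy circles of the edges.
The connected sum of $m$ copies of $S^2\times S^2$, formed equivariantly at fixed
points, also gives a $2d$-gon with alternating coordinate circles. Hence
$M\cong\sharp_m(S^2\times S^2)$; see also \cite[\S2.1]{ChuStern}.

\begin{notation}
A real function $\phi$ with $\phi(\bar z)=\phi(z)$ is \emph{symmetric} if
$\phi(e^{i\pi/d}z)=\phi(z)$, and \emph{alternating} if
$\phi(e^{i\pi/d}z)=-\phi(z)$. An alternating function vanishes at the vertices if
it is continuous on $\Dbar$, and vanishes to order at least $d$ at the origin if
it is smooth there. The operators $\nabla$, $\dv$ and $\Delta$ are Euclidean, so
that $\Delta\phi=4\phi_{z\bar z}$ and
$\langle\nabla\phi,\nabla\psi\rangle=4\Re(\phi_z\psi_{\bar z})$.
\end{notation}

\subsection{The scalar equations}
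Given smooth functions $\rho>0$, $\mu>0$ and $u$ on $\D$ and a constant
$\lambda>0$, put $f:=\log\rho$ and
\begin{equation}\label{eq:metric}
 \g=\hat\g+\rho e^{u}\dd\vartheta_1^2+\rho e^{-u}\dd\vartheta_2^2,\qquad
 \hat\g=\frac{\mu}{2\lambda\rho}\,|\dd z|^2 .
\end{equation}
For parameters $s,\tau\geq0$ we consider the system
\begin{gather}
 -\Delta\rho=\mu,\qquad \dv(\rho\nabla u)=0,\label{eq:vertical}\\
 -\Delta\log\mu=s\Bigl(\frac{2\mu}{\rho}+|\nabla f|^2\Bigr)
   +\frac\tau2|\nabla u|^2,\label{eq:trace}
\end{gather}
together with the function
\begin{equation}\label{eq:Q}
 Q:=\rho_{zz}-(\log\mu)_z\,\rho_z+\rho\Bigl(sf_z^2+\frac\tau2u_z^2\Bigr).
\end{equation}

\begin{proposition}\label{prop:reduction}
If \eqref{eq:vertical} and \eqref{eq:trace} hold, then $Q$ is holomorphic. If in
addition $(s,\tau)=(\frac12,1)$ and $Q=0$, then $\Ric(\g)=\lambda\g$ on
$\D\times\TT$.
\end{proposition}

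\begin{proof}
By \eqref{eq:vertical} we have $\rho_{z\bar z}=-\mu/4$ and
$2\rho u_{z\bar z}=-\rho_zu_{\bar z}-\rho_{\bar z}u_z$. Therefore
\begin{align*}
 \bigl(\rho_{zz}-(\log\mu)_z\rho_z\bigr)_{\bar z}&=-\tfrac14\rho_z\,\Delta\log\mu,\\
 (\rho f_z^2)_{\bar z}&=-\tfrac14\rho_z\bigl(2\mu/\rho+|\nabla f|^2\bigr),\\
 (\rho u_z^2)_{\bar z}&=-\tfrac14\rho_z|\nabla u|^2,
\end{align*}
and \eqref{eq:trace} gives $Q_{\bar z}=0$.

Now let $(s,\tau)=(\frac12,1)$ and $W:=\mu/(2\lambda\rho)$. We use the warped
product formulas \cite[9.106]{Besse}. The mixed Ricci components vanish, and the
two circle directions are eigendirections of $\Ric(\g)$ with eigenvalues
\[
 -\frac{1}{2W\rho}\dv\bigl(\rho\nabla(f\pm u)\bigr)=\frac{\mu}{2W\rho}=\lambda .
\]
The horizontal part of $\Ric(\g)$ is
$K\hat\g-\operatorname{Hess}_{\hat\g}f-\frac12\dd f^2-\frac12\dd u^2$, where
$K=-(\Delta\log W)/(2W)$. Its trace is
\[
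 W^{-1}\bigl(-\Delta\log\mu-\tfrac12|\nabla f|^2-\tfrac12|\nabla u|^2\bigr)=2\lambda,
\]
and its value on $(\partial_z,\partial_z)$ is
$-f_{zz}+(\log W)_zf_z-\frac12f_z^2-\frac12u_z^2=-Q/\rho$.
\end{proof}

\section{Existence strategy}\label{sec:strategy}

We join $(s,\tau)=(0,0)$ to the Einstein values $(\frac12,1)$ along the path
\begin{equation}\label{eq:path}
 (s,\tau)=\begin{cases}(t/2,\,0),&0\leq t\leq1,\\ (1/2,\,t-1),&1\leq t\leq2.\end{cases}
\end{equation}
Note that $s+\tau/2=t/2$. In Section~\ref{sec:map}, solutions of
\eqref{eq:vertical}--\eqref{eq:trace} with suitable boundary behaviour are
described as fixed points of a compact map $T_t$. We do not estimate all of them,
but only the following ones.

\begin{definition}
A solution is \emph{admissible} if $\tau|\nabla u|^2\leq|\nabla f|^2$ on $\D$.
\end{definition}

For $t\leq1$ every solution is admissible. For $t\geq1$ the equations give
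$4WK=\tau|\nabla u|^2-|\nabla f|^2$, so admissibility means $K\leq0$. We shall
see that the admissible fixed points form a compact set, which for $t<2$ is also
open among all fixed points. This is what the Leray--Schauder theory requires.

\begin{proposition}\label{prop:degree}
Let $\Xca$ be a Banach space, and let $T:[0,b]\times\Xca\to\Xca$ be continuous
and take bounded sets to relatively compact sets. Let $\mathscr Z$ be a compact,
relatively open subset of $\mathscr F:=\{(t,\omega):T_t(\omega)=\omega\}$.
Suppose that $(0,0)$ is the only point of $\mathscr Z$ with $t=0$, and that $T_0$
is differentiable at $0$ with $\operatorname{Id}-T_0'(0)$ injective. Then
$\mathscr Z$ contains a point with $t=b$.
\end{proposition}

\begin{proof}
The closed set $\mathscr F\setminus\mathscr Z$ has positive distance from
$\mathscr Z$. So there is a bounded open $U\subset[0,b]\times\Xca$ containing
$\mathscr Z$ with $\overline U\cap\mathscr F=\mathscr Z$. The degree of
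$\operatorname{Id}-T_t$ on the slice $U_t$ is independent of $t$ by homotopy
invariance, and equals $\pm1$ at $t=0$ by the index formula for a non-degenerate
fixed point \cite{LeraySchauder}, \cite[\S8]{Deimling}.
\end{proof}

\section{A weighted space and the fixed point map}\label{sec:map}

In this section we construct $T_t$ and show that its fixed points satisfy $Q=0$.
We then show that a fixed point of $T_2$ gives a smooth metric on $M$.

\subsection{Linear estimates}
Let $\Hca$ be the space of functions $\phi\in\mathcal C^1(\D)$ for which
\[
 \|\phi\|_\Hca:=\sup_\D|\phi|+\sup_\D r^{1/4}|\nabla\phi|<\infty .
\]
We use two classical facts of Hardy and Littlewood. The space $\Hca$ embeds
continuously in $\mathcal C^{3/4}(\Dbar)$, hence compactly in
$\mathcal C^0(\Dbar)$. Harmonic extension is bounded from
$\mathcal C^{3/4}(\partial\D)$ to $\Hca$.

The model for $u$ is the smooth alternating function $u_0$ on $\D$ given by
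\begin{equation}\label{eq:u0}
 \sinh u_0=\frac{2\Re\zeta}{1-|\zeta|^2},\qquad
 \cosh u_0=\frac{|1+\zeta^2|}{1-|\zeta|^2}.
\end{equation}
In the chart \eqref{eq:chart} it equals $\log(w_1/w_2)$. Differentiation gives
\[
 \partial_\zeta u_0=\frac{1+\bar\zeta^2}{|1+\zeta^2|(1-|\zeta|^2)},\qquad
 \partial_{\bar\zeta}\Bigl(\frac{1-|\zeta|^2}{1+|\zeta|^2}\,\partial_\zeta u_0\Bigr)
 =\frac{\bar\zeta-\zeta}{|1+\zeta^2|(1+|\zeta|^2)^2}.
\]
The last expression is purely imaginary, so
$\dv\bigl(\frac{1-|\zeta|^2}{1+|\zeta|^2}\nabla u_0\bigr)=0$. The weight here is
$r$ times a smooth positive function on $\Dbar$. Consequently
\begin{equation}\label{eq:model}
 |\nabla u_0|=\frac{2d|z|^{d-1}}{1-|z|^{2d}}=\frac2r+O(1),\qquad
 \dv(r\nabla u_0)=O(1).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\mu$ be continuous and symmetric on $\D$, with $0<\mu\leq\Lambda$. Let
$\rho$ solve $-\Delta\rho=\mu$ with zero boundary values, and suppose that
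$\rho(0)=1$. Put $p:=\log(\rho/r)$. There is a unique alternating $q\in\Hca$ such
that $u:=u_0+q$ satisfies $\dv(\rho\nabla u)=0$, and
\[
 \|p\|_\Hca+\|q\|_\Hca\leq C(d,\Lambda).
\]
In particular, with constants depending only on $d$ and $\Lambda$,
\begin{equation}\label{eq:gradients}
 r|\nabla f|=2+O(r^{3/4}),\qquad r|\nabla u|=2+O(r^{3/4}).
\end{equation}
\end{lemma}

\begin{proof}
By $W^{2,16}$ estimates, $\rho$ is bounded in $\mathcal C^{1,7/8}(\Dbar)$. Thus
$\rho\leq Cr$, and $\rho\geq\frac12$ on a disk of definite radius about $0$. As
$\rho$ is superharmonic, comparison with a multiple of $-\log|z|$ gives
$\rho\geq r/C$. So $p$ is bounded. Given $z\neq0$, choose the constant $a$ so
that $\rho-a r$ vanishes to first order at $z/|z|$. At $z$ this function is
$O(r^{15/8})$ and its gradient is $O(r^{7/8})$. Hence
\[
 \nabla p=\frac{r\nabla(\rho-ar)-(\rho-ar)\nabla r}{r\rho}=O(r^{-1/8}).
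\]
Together with \eqref{eq:model}, this gives $F:=\dv(\rho\nabla u_0)=O(r^{-1/8})$.

To solve $-\dv(\rho\nabla q)=F$, view $\Dbar$ as the quotient of the round sphere
$S^3\subset\mathbb C^2$ by rotations of the second coordinate, through
$z=X_1/(1+|X_2|)$. The orbits have radius $h:=|X_2|=r/(1+|z|^2)$, and the quotient
metric is $4(1+|z|^2)^{-2}|\dd z|^2$. The equation becomes
\[
 -\dv_{S^3}(A\nabla q)=\widetilde F,\qquad
 A:=\frac\rho h=(1+|z|^2)e^p,\qquad
 \widetilde F:=\frac{(1+|z|^2)^2}{4h}F=O(h^{-9/8}).
\]
The coefficient $A$ is uniformly positive and uniformly H\"older continuous. The
volume form of $S^3$ is $h\,\dd h$ times that of a fixed torus, so integration by
parts in $h$ gives
\[
 \int_{S^3}h^{-9/8}|\varphi|\leq C\int_{S^3}h^{-1/8}\bigl(|\varphi|+|\nabla\varphi|\bigr)
 \qquad\text{for }\varphi\in\mathcal C^\infty(S^3).
\]
Since $h^{-1/8}\in L^{12}(S^3)$, it follows that $\widetilde F$ is bounded in
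$W^{-1,12}(S^3)$. Being alternating, it has mean zero. The $L^p$ theory of
divergence form equations with continuous coefficients \cite[Chapter~7]{GM} gives
a unique solution $q$ of mean zero, bounded in
$W^{1,12}(S^3)\subset\mathcal C^{3/4}(S^3)$. By uniqueness, $q$ descends to an
alternating function on $\Dbar$. On the disk of radius $r(z)/4$ about $z$ it
satisfies
\[
 \Delta q+\langle\nabla f,\nabla q\rangle=O(r^{-9/8}),\qquad |\nabla f|=O(1/r),
\]
and has oscillation $O(r^{3/4})$. The interior gradient estimate now gives
$|\nabla q|\leq Cr^{-1/4}$.

If $\phi\in\Hca$ is the difference of two alternating solutions, then
$\int_{\{r>\delta\}}\rho|\nabla\phi|^2=O(\delta^{3/4})$ by the divergence theorem.
So $\phi$ is constant, hence zero. Finally, \eqref{eq:gradients} follows from
$f=\log r+p$ and \eqref{eq:model}.
\end{proof}

\subsection{The map}
Let $\Xca$ be the space of symmetric functions $\omega\in\mathcal C^0(\Dbar)$ with
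$\omega(0)=0$, with the supremum norm. For $t\in[0,2]$ put
\[
 \mu_t^\circ:=r^{t/2}\,|1+\zeta^2|^{-\tau}.
\]
Since $r\leq|1+\zeta^2|\leq2$ and $\tau\leq t/2\leq1$, we have
$r/2\leq\mu_t^\circ\leq1$. Also $\Delta\log\mu_t^\circ=-2t/r^2$.

\begin{definition}
Given $(t,\omega)\in[0,2]\times\Xca$, set $\mu:=c\,\mu_t^\circ e^\omega$, with
$c>0$ chosen so that $\rho(0)=1$. Let $\rho,p,q,u$ be as in
Lemma~\ref{lem:linear}. We define $T_t(\omega):=\omega'$ by the Dirichlet problem
\begin{align}
 -\Delta\omega'&=s\Bigl(\frac{2\mu}\rho+|\nabla f|^2\Bigr)
   +\frac\tau2|\nabla u|^2-\frac{2t}{r^2}&&\text{in }\D,\label{eq:T}\\
 \omega'&=\Bigl(2+s-\frac\tau2\Bigr)p-\tau\varepsilon q+c'
   &&\text{on }\partial\D,\label{eq:bc}
\end{align}
where the constant $c'$ is fixed by $\omega'(0)=0$.
\end{definition}

At $t=2$, condition \eqref{eq:bc} will say that the cone angles along the edges
are all equal. For other $t$ it is chosen to make
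Proposition~\ref{prop:hopf} true.

\begin{proposition}\label{prop:compact-map}
The map $T:[0,2]\times\Xca\to\Xca$ is well defined and continuous, and takes
bounded sets to relatively compact sets. Moreover,
\begin{equation}\label{eq:T-bound}
 \|T_t(\omega)\|_\Hca\leq C(d,\Lambda)\qquad\text{whenever }\mu\leq\Lambda .
\end{equation}
At a fixed point, $\rho,\mu,u$ are smooth on $\D$ and solve
\eqref{eq:vertical}--\eqref{eq:trace}. Along a convergent sequence of fixed
points they converge smoothly on compact subsets of $\D$.
\end{proposition}

\begin{proof}
By \eqref{eq:gradients} and $s+\tau/2=t/2$, the terms of order $r^{-2}$ in
\eqref{eq:T} cancel, and the right-hand side is $O(r^{-5/4})$. Since
$-\Delta r^{3/4}\geq\frac34r^{-5/4}$, its Green potential is $O(r^{3/4})$. By the
interior gradient estimate, this potential is bounded in $\Hca$. The function
$\varepsilon q$ is bounded in $\mathcal C^{3/4}(\partial\D)$, because $q$ vanishes
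at the vertices. The data of the problem are symmetric, so $\omega'\in\Xca$, and
\eqref{eq:T-bound} follows. The bounds on $\mu_t^\circ$ show that $\sup\mu$ is
controlled by $\sup|\omega|$. This gives compactness.

If $(t_j,\omega_j)\to(t,\omega)$, then $\mu_j\to\mu$ pointwise and boundedly. The
functions $p_j$, $q_j$ and $\omega_j'$ are bounded in $\Hca$ and locally in
$\mathcal C^{1,1/2}$. Any subsequential limits solve the three linear problems
which define $p$, $q$ and $\omega'$. These have unique solutions, so $T$ is
continuous.

At a fixed point, \eqref{eq:T} is \eqref{eq:trace}, and $\mu$ is locally
$\mathcal C^1$. Interior Schauder estimates, applied in turn to $\rho$, $u$ and
$\omega$, give local bounds for all derivatives in terms of $\sup\mu$. The last
two claims follow.
\end{proof}

\subsection{The remaining Einstein equation}

\begin{proposition}\label{prop:hopf}
At every fixed point of $T_t$ we have $Q=0$.
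\end{proposition}

\begin{proof}
We show that the harmonic function $H:=\Im(z^2Q)$ vanishes. The estimates above
give $Q-\rho_{zz}=O(1/r)$. The average of $\rho_{zz}$ over the disk of radius
$r(z)/4$ about $z$ is also $O(1/r)$, by the divergence theorem. The mean value
property thus gives $H=O(1/r)$. Hence $H$ is the Poisson integral of a
distribution on $\partial\D$, the limit of its restrictions to concentric circles.

We claim that this distribution vanishes on each edge. Write $z=e^{i\xi}$ with
$\xi=x+iy$, and work near a compact part of an edge, for small $y>0$. In the
coordinate $\xi$, formula \eqref{eq:Q} with $\tilde\mu:=|z|^2\mu$ in place of
$\mu$ computes $-z^2Q$. Therefore
\begin{equation}\label{eq:H}
 4H=2\rho_{xy}-\rho\bigl((\log\tilde\mu)_xf_y+(\log\tilde\mu)_yf_x\bigr)
   +\rho\,(2sf_xf_y+\tau u_xu_y).
\end{equation}
Define $P,U,L$ by
\[
 f=\log y+P,\qquad u=-\varepsilon\log y+U,\qquad \log\tilde\mu=\tfrac t2\log y+L .
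\]
They differ from $p,q,\omega$ by functions which are smooth up to the edge, so
their gradients are $O(y^{-1/4})$. On the edge $|1+\zeta^2|=2|\Re\zeta|$. Using
\eqref{eq:u0}, we find that there, up to additive constants,
\[
 P=p,\qquad \varepsilon U=\varepsilon q+\log|1+\zeta^2|,\qquad
 L=\omega-\tau\log|1+\zeta^2| .
\]
Thus \eqref{eq:bc} says that $Z:=(2+s-\frac\tau2)P-\tau\varepsilon U-L$ equals a
constant $Z_0$ on the edge, and so $Z-Z_0=O(y^{3/4})$.

Now substitute $\rho=ye^P$ in \eqref{eq:H}. A product of $y$ with two first
derivatives of $P,U,L$ is $O(y^{1/2})$. Hence
\begin{align*}
 4H&=\partial_x(2ye^PP_y)
   +e^P\bigl(2P_x-L_x-\tfrac t2P_x+2sP_x-\tau\varepsilon U_x\bigr)+O(y^{1/2})\\
 &=\partial_x(2ye^PP_y)+e^PZ_x+O(y^{1/2})\\
 &=\partial_x\bigl(2ye^PP_y+e^P(Z-Z_0)\bigr)+O(y^{1/2}).
\end{align*}
The function in the last bracket is $O(y^{3/4})$. So $H(\cdot,y)\to0$ in the sense
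of distributions as $y\to0$, as claimed.

The boundary distribution is therefore a finite sum of derivatives of Dirac
masses at the vertices. The Poisson integral of a $k$th derivative attains size
$r^{-k-1}$ near its vertex, so $H=O(1/r)$ leaves only $k=0$. The masses are equal,
since $z^2Q$ is invariant under $z\mapsto e^{i\pi/d}z$. They sum to zero, since
$H(0)=0$. Thus $H=0$, and the holomorphic function $z^2Q$ is constant. It vanishes
at the origin, so $Q=0$.
\end{proof}

\subsection{Regularity at the singular orbits}

\begin{proposition}\label{prop:smooth}
If $T_2$ has a fixed point, then $\sharp_m(S^2\times S^2)$ carries a smooth
Einstein metric with $\lambda>0$, invariant under an effective $\TT$-action.
\end{proposition}

\begin{proof}
Define $\g$ by \eqref{eq:metric} with $\lambda:=ce^{c'}/(4d)$. By
Propositions~\ref{prop:reduction} and~\ref{prop:hopf}, it is Einstein off the
union $N\subset M$ of the $2d$ spheres lying over the closed edges.

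We first show that $\g$ extends to a $W^{1,7}$ metric on $M$. As $\g$ is invariant
under $z\mapsto\bar z$, it suffices to work in a chart \eqref{eq:chart}. There
$z$ is a holomorphic function of $w^2$, and
\[
 |\dd w|^2=\frac{d^2|z|^{2d-2}\,|\dd z|^2}{|1+i\zeta|^2|1+\zeta^2|},\qquad
 w_1w_2=\frac{1-|\zeta|^2}{2|1+i\zeta|^2},\qquad e^{u_0}=\frac{w_1}{w_2}.
\]
Hence $\g=A_0|\dd w|^2+A_1w_1^2\dd\vartheta_1^2+A_2w_2^2\dd\vartheta_2^2$, where
\[
 A_0=\frac{2|1+i\zeta|^2}{d\,|z|^{2d-2}}\,e^{\omega-p-c'},\qquad
 A_{1,2}=\frac{2r|1+i\zeta|^2}{1-|\zeta|^2}\,e^{p\pm q}.
\]
These functions are positive and $\mathcal C^{3/4}$ up to the boundary, and
\[
 |\nabla_wA_j|\leq C|w|(w_1w_2)^{-1/4}\leq C\bigl(w_1^{-1/4}+w_2^{-1/4}\bigr).
\]
On $\partial\D$ we have $r/(1-|\zeta|^2)=1/d$, and $\omega-p-c'=p-\varepsilon q$
by \eqref{eq:bc}. So $A_j=A_0$ on $\{w_j=0\}$, and $A_j-A_0=O(w_j^{3/4})$, for
$j=1,2$. Now write
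\[
 \g=A_0\,\g_{\mathbb C^2}+\sum_{j=1}^2(A_j-A_0)\,w_j^2\dd\vartheta_j^2 .
\]
The Cartesian coefficients of $w_j^2\dd\vartheta_j^2$ are bounded and have
gradient $O(1/w_j)$. Thus $\g$ extends to a continuous positive definite metric
with $|\partial\g|\leq C(w_1^{-1/4}+w_2^{-1/4})$, which lies in
$L^7_{\mathrm{loc}}(\mathbb C^2)$.

Smoothness follows from the usual argument with harmonic coordinates
\cite{DK} (cf.~\cite[\S6]{ShiTam}). Since $7>4$, on a small ball rescaled to unit
size $\g$ is $W^{1,7}$-close to a constant metric. Solving the Dirichlet problem
gives harmonic coordinates of class $W^{2,7}\subset\mathcal C^1$. They are smooth
off $N$, and in them $\g$ is still of class $W^{1,7}$. Off $N$, the Einstein
equation takes the form
\[
 \Delta_\g(\g_{ij})=-2\lambda\g_{ij}+B_{ij}(\g,\partial\g),
\]
with $B_{ij}$ smooth in $\g$ and quadratic in $\partial\g$. As $N$ has codimension
two, there are cutoff functions $0\leq\chi_k\leq1$ which vanish near $N$, with
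$\chi_k\to1$ almost everywhere and $\nabla\chi_k\to0$ in $L^2$. Inserting them in
a test function shows that the equation holds weakly across $N$. Its right-hand
side lies in $L^{7/2}\subset W^{-1,28}$, so $\g\in W^{1,28}$. The right-hand side
then lies in $L^{14}$, so $\g\in\mathcal C^{1,1/2}$, and Schauder estimates show
that $\g$ is smooth.

The harmonic charts therefore form a smooth atlas in which $\g$ is a smooth
Einstein metric. The torus acts by isometries, hence smoothly \cite{MS}. The new
atlas is $\mathcal C^1$-compatible with the old one, and
$\mathcal C^1$-diffeomorphic smooth manifolds are diffeomorphic
\cite[Chapter~2]{Hirsch}. So the manifold is still $\sharp_m(S^2\times S^2)$.
\end{proof}

\section{Compactness}\label{sec:compactness}

Here we show that the admissible fixed points form a compact set, and that
admissibility cannot be lost while $t<2$. In the next two subsections we fix an
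admissible fixed point of $T_t$. Recall that $\rho(0)=1$ and $Q=0$.

\subsection{The a priori estimate}

\begin{lemma}\label{lem:critical}
The origin is the only critical point of $\rho$, and the Hessian of $\rho$ there
is $-\frac12\mu(0)\operatorname{Id}$.
\end{lemma}

\begin{proof}
At a critical point, admissibility gives $\tau u_z^2=0$, and then $Q=0$ gives
$\rho_{zz}=0$. So the Hessian is $-\frac12\mu\operatorname{Id}$, and every
critical point is a non-degenerate maximum. Along $\partial\D$ we have
$\nabla\rho=e^p\nabla r$, which points strictly inwards. By the Poincar\'e--Hopf
theorem there is exactly one critical point, and by symmetry it is the origin.
\end{proof}

In particular $0<\rho<1$ on $\D^*$, and we may define there
\[
 \nu:=\frac{\sqrt\tau\,u_z}{f_z},\qquad \kappa:=s+\tfrac12\Re(\nu^2).
\]
Admissibility says that $|\nu|\leq1$. Along the path \eqref{eq:path}, either
$\nu=0$ or $s=\frac12$. In both cases
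\begin{equation}\label{eq:kappa}
 0\leq\kappa\leq1 .
\end{equation}
The equation $Q=0$ can be written as
\begin{equation}\label{eq:first-order}
 \Bigl(\frac{\mu}{\rho_z}\Bigr)_z=\frac\mu\rho\Bigl(s+\frac{\nu^2}2\Bigr).
\end{equation}

\begin{proposition}\label{prop:bound}
Every admissible fixed point satisfies $\mu\leq4e^8$.
\end{proposition}

\begin{proof}
Let $E:=|\nabla\rho|^2/\mu=4\rho_{\bar z}\,(\mu/\rho_z)^{-1}$. From
\eqref{eq:first-order} and $\rho_{z\bar z}=-\mu/4$ we get
$(E+\rho)_z=-Ef_z(s+\frac12\nu^2)$. Hence, by \eqref{eq:kappa},
\[
 \langle\nabla(E+\rho),\nabla\rho\rangle=-\kappa E\,|\nabla\rho|^2/\rho\leq0 .
\]
Every ascending gradient line of $\rho$ converges to the origin, where
$E+\rho=1$. So $E+\rho\geq1$ everywhere, that is,
\begin{equation}\label{eq:P-function}
 (1-\rho)\,\mu\leq|\nabla\rho|^2 .
\end{equation}

This inequality says that $\log(1-\rho)$ is superharmonic on $\D^*$. The function
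$\log\bigl((1-\rho)/|z|^2\bigr)$ is continuous at $0$ by
Lemma~\ref{lem:critical}, so it is superharmonic on $\D$. It vanishes on
$\partial\D$. Therefore
\begin{equation}\label{eq:barrier}
 1-\rho\geq|z|^2\quad\text{on }\D,\qquad\text{and so}\qquad
 |\nabla\rho|\leq2\quad\text{on }\partial\D .
\end{equation}

Next, \eqref{eq:kappa}, \eqref{eq:first-order} and \eqref{eq:P-function} give, on
$\D^*$,
\begin{align*}
 \Delta\log|\nabla\rho|&=4\Re\Bigl(\frac{\rho_{z\bar z}}{\rho_z}\Bigr)_z
   =-\kappa\,\frac\mu\rho\geq-\frac\mu\rho,\\
 -4\Delta\sqrt\rho&=\frac{|\nabla\rho|^2+2\rho\mu}{\rho^{3/2}}
   \geq\frac{(1+\rho)\mu}{\rho^{3/2}}\geq\frac\mu\rho .
\end{align*}
Thus $\log(|\nabla\rho|/|z|)-4\sqrt\rho$ is subharmonic on $\D^*$. It is
continuous on $\Dbar$, hence subharmonic on $\D$, and it is at most $\log2$ on
$\partial\D$. We conclude that $|\nabla\rho|\leq2e^4|z|$. Now
\eqref{eq:P-function} and \eqref{eq:barrier} give
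$\mu\leq|\nabla\rho|^2/|z|^2\leq4e^8$.
\end{proof}

\subsection{Strict admissibility}

\begin{proposition}\label{prop:strict}
If $t<2$, then $|\nu|<1$ on $\D^*$.
\end{proposition}

\begin{proof}
We may assume that $\tau>0$, so that $s=\frac12$. Where $\nu\neq0$, put
\[
 \ell:=\log|\nu|\leq0,\qquad \sigma:=\frac{\bar\nu}{\nu},\qquad
 \eta:=\frac{\mu}{\rho|\nabla f|^2}.
\]
Then $|\sigma|=1$, $\eta|f_z|^2=\mu/(4\rho)$ and
$\eta f_{\bar z}=\mu/(4\rho_z)$. Equations \eqref{eq:vertical} read
\[
 f_{z\bar z}=-(1+\eta)|f_z|^2,\qquad
 u_{z\bar z}/u_z=-\tfrac12(1+\sigma)f_{\bar z}.
\]
So, for a local branch of the logarithm,
\begin{equation}\label{eq:log-nu}
 (\log\nu)_{\bar z}=\tfrac12(1-\sigma)f_{\bar z}+\eta f_{\bar z}.
\end{equation}
Conjugating this identity and using $\log\sigma=2\log\bar\nu-2\ell$, we find
\[
 \sigma_z=(\sigma-1+2\eta\sigma)f_z-2\sigma\ell_z .
\]
Now differentiate \eqref{eq:log-nu} in $z$, applying \eqref{eq:first-order} to its
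last term:
\begin{align*}
 (\log\nu)_{z\bar z}
 &=-\tfrac12(1-\sigma)(1+\eta)|f_z|^2-\tfrac12\sigma_zf_{\bar z}
   +\frac{\mu}{8\rho}(1+\nu^2)\\
 &=\frac{\mu}{8\rho}(\nu^2-\sigma)+\sigma f_{\bar z}\ell_z .
\end{align*}
Since $\nu^2=e^{2\ell}\bar\sigma$, the real part of this is
\[
 \Delta\ell=\frac{\mu\Re\sigma}{2\rho}\,(e^{2\ell}-1)+4\Re(\sigma f_{\bar z}\ell_z).
\]
As $(e^{2\ell}-1)/\ell$ is bounded, we may regard this as a homogeneous linear
equation for $\ell$ with locally bounded coefficients. Because $\ell\leq0$, the
positive part of the zeroth order coefficient can be discarded, leaving a
subsolution. The strong maximum principle \cite[Theorem~3.5]{GT} then shows that
$\{|\nu|=1\}$ is open in $\D^*$. This set is also closed in $\D^*$. It is not all
of $\D^*$, because $|\nu|\to\sqrt\tau<1$ at $\partial\D$ by \eqref{eq:gradients}.
Hence it is empty.
\end{proof}

\subsection{The set of admissible fixed points}

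\begin{theorem}\label{thm:compact}
The set $\mathscr Z\subset[0,2]\times\Xca$ of admissible fixed points is compact.
Its part with $t<2$ is open in the set of all fixed points.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bound} and \eqref{eq:T-bound}, $\mathscr Z$ is relatively
compact. It is closed, since admissibility passes to locally smooth limits.

Let $(t_j,\omega_j)$ be fixed points converging to $(t,\omega)\in\mathscr Z$, with
$t<2$. We check that $\tau_j|\nabla u_j|^2\leq|\nabla f_j|^2$ for large $j$. The
functions $\mu_j$ are uniformly bounded and $\tau_j\to\tau<1$, so the inequality
holds on a fixed neighbourhood of $\partial\D$ by \eqref{eq:gradients}. On compact
subsets of $\D$ the convergence is smooth. Near the origin,
Lemma~\ref{lem:critical} and $\nabla f_j(0)=0$ give $|\nabla f_j|\geq|z|/C$. On the
other hand $|\nabla u_j|\leq C|z|^2$, because $u_j$ is alternating and $d\geq3$.
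So the inequality holds on a fixed disk about $0$. On the remaining compact
annulus it follows from Proposition~\ref{prop:strict}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to examine $T_0$. At $t=0$ we have $\mu=ce^\omega$, and $T_0(\omega)$
is the harmonic function which vanishes at $0$ and equals $2p$ on $\partial\D$, up
to a constant.

\begin{lemma}\label{lem:start}
The only fixed point of $T_0$ is $\omega=0$. The map $T_0$ is differentiable
there, and $\operatorname{Id}-T_0'(0)$ is injective.
\end{lemma}

\begin{proof}
For $\omega=0$ we have $\mu=4$, $\rho=r$ and $p=0$, so $T_0(0)=0$. At any fixed
point, $Q=0$ says that $(\rho_z/\mu)_z=0$. Since $\nabla\rho(0)=0$, the function
$\rho_{\bar z}/(z\mu)$ is holomorphic on $\D$. It is continuous on $\Dbar$, and on
$\partial\D$ it takes the real values $-e^p/\mu$. It is therefore a real constant.
So $\rho$ is radial, and hence so are $\mu$ and $\omega$. Being harmonic,
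$\omega$ is zero.

Let $\mathcal B:\mathcal C^0(\Dbar)\to\mathcal C^0(\partial\D)$ be the bounded
linear map which sends a function to the inward normal derivative of its Green
potential. On $\partial\D$ we have $2e^p=c\,\mathcal B(e^\omega)$. Thus, up to a
constant, $T_0(\omega)$ is the harmonic extension of $2\log\mathcal B(e^\omega)$,
and this depends smoothly on $\omega$. The identity
$-\Delta(rz^n)=4(n+1)z^n$ gives $\mathcal B(z^n)=z^n/(2n+2)$ for $n\geq0$. Hence
\[
 T_0'(0)\Re z^n=\frac{2}{n+1}\Re z^n,\qquad n=2d,4d,\ldots
\]
A function $\phi\in\Xca$ with $T_0'(0)\phi=\phi$ is harmonic and symmetric, so its
expansion contains only these terms. None of the multipliers equals $1$, so
$\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\geq2$ and $0<b<2$. The fixed point $\omega=0$ of $T_0$ is admissible. By
Proposition~\ref{prop:compact-map}, Theorem~\ref{thm:compact} and
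Lemma~\ref{lem:start}, we may apply Proposition~\ref{prop:degree} to
$\mathscr Z\cap\{t\leq b\}$. So $\mathscr Z$ contains a point with $t=b$. Since
$\mathscr Z$ is compact and $b<2$ is arbitrary, it also contains a point with
$t=2$. Proposition~\ref{prop:smooth} turns this fixed point into the required
metric on $\sharp_m(S^2\times S^2)$.
\end{proof}

\end{document}
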